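\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dc}{\operatorname{DC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\oo}{\infty}
\newcommand{\nor}[2]{\left\|#1\right\|_{#2}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle_R}
\newcommand{\HH}{\mathscr H_{\alpha,p}}
\newcommand{\PP}{\mathscr P_{\alpha,p'}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Interpolation for pathwise Hamilton-Jacobi equations]{A short proof of the
interpolation theorem for pathwise Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{60H15, 46B70, 35F21}
\keywords{Pathwise Hamilton-Jacobi equations, real interpolation, Hopf formula}

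\begin{abstract}
Lions, Seeger, and Souganidis showed that the solution operator of
$du = H(Du)\cdot dW$ extends to Hamiltonians and paths in real interpolation spaces
with conjugate exponents. We give a short proof of their theorem, including the
endpoint exponents. One comparison argument bounds the distance between two solutions
by a subadditive functional of the difference of their equations, and we interpolate
this functional rather than the solutions. All estimates are obtained within the
classical theory of viscosity solutions. They also show that, for Lipschitz initial
data, the solution is a locally Lipschitz function of the Hamiltonian and the path.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Lions, Seeger,
and Souganidis \cite{LSS}, which concerns the initial value problem
\begin{equation}\label{E:main}
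  du = \sum_{i=1}^m H^i(Du)\cdot dW^i \quad\text{in } \RR^d\times(0,T]
  \quad\text{and}\quad u(\cdot,0)=u_0 \quad\text{on } \RR^d.
\end{equation}
Here $H\in C(\RR^d,\RR^m)$, the path $W:[0,T]\to\RR^m$ is continuous with $W(0)=0$, and
$u_0$ belongs to the space $UC(\RR^d)$ of uniformly continuous functions. We write
$Q_T := \RR^d\times[0,T]$.

Before \cite{LSS}, the problem was understood in two regimes. In the first, the path is
regular and $H$ is only continuous. If $W$ is $C^1$, then the theory of Crandall and
Lions \cite{CL,CIL} provides a unique viscosity solution $S(H,W,u_0)\in UC(Q_T)$, and
\begin{equation}\label{properties}
  \left\{
  \begin{aligned}
  &u_0\mapsto S(H,W,u_0) \text{ preserves order, boundedness, and Lipschitz}\\
  &\text{constants in $x$, commutes with the addition of constants, and}\\
  &\text{is a contraction for the supremum norm.}
  \end{aligned}
  \right.
\end{equation}
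Ishii \cite{I} and Lions and Perthame \cite{LP} treated $W\in W^{1,1}$. Their solution
is the uniform limit of $S(H,W_k,u_0)$ for any $C^1$ paths $W_k$ that converge to $W$ in
$W^{1,1}$.

In the second regime, due to Lions and Souganidis \cite{LS1,LS2,Snotes}, the path is only
continuous and $H\in\dc_\loc$, that is, each $H^i$ is locally a difference of convex
functions. The pathwise solution is then the uniform limit of $S(H,W_k,u_0)$ for any
$C^1$ paths $W_k$ that converge uniformly to $W$.

In both regimes the solution is again denoted by $S(H,W,u_0)$. By an \emph{extension} of
$S$ we mean a map that agrees with these solutions at every point of its domain where
one of them is defined.

\subsection{The main result: interpolation spaces}

Let $\alpha\in(0,1)$ and $p\in[1,\oo]$, and let $p'$ be the conjugate exponent of $p$.
Following \cite{LSS}, set
\[
  \HH(B_R) := (\dc(B_R),C_b(B_R))_{\alpha,p}
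  \quad\text{and}\quad
  \PP := (C_0,W^{1,1}_0)_{\alpha,p'};
\]
the definitions are recalled in Section \ref{S:spaces}. The space $\HH$ consists of the
continuous Hamiltonians that belong to $\HH(B_R)$ for all $R>0$. A sequence converges, or
is bounded, in $\HH$ if it does so in each $\HH(B_R)$. The spaces of uniformly continuous
functions carry the topology of uniform convergence.\footnote{For initial data this is
the convergence used in the proofs of \cite{LSS}, and local uniform convergence would not
suffice. For $u_t=|Du|^2$, a spike of height $n^3$ at distance $n$ from the origin gives
$u(0,T)\ge n^3-n^2/(4T)$.}

\begin{theorem}\label{T:main}
Let $\alpha\in(0,1)$ and $p\in[1,\oo]$. The solution operator has a continuous extension
\[
  S:\HH\times\PP\times UC(\RR^d)\to UC(Q_T)
\]
that satisfies \eqref{properties} for every $(H,W)$. If, in addition,
$\nor{Du_0}{\oo}<R$, then
\begin{equation}\label{Lipschitz}
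\begin{split}
  &\|S(H,W,u_0)-S(\tilde H,\tilde W,u_0)\|_\oo\\
  &\qquad\le 144\left(\|H-\tilde H\|_{\HH(B_R)}\|W\|_{\PP}
  +\|\tilde H\|_{\HH(B_R)}\|W-\tilde W\|_{\PP}\right).
\end{split}
\end{equation}
\end{theorem}

The second result deals with sequences that need not converge in the interpolation norms.

\begin{theorem}\label{T:weak}
Let $\alpha\in(0,1)$ and $p\in[1,\oo]$. The extension in Theorem \ref{T:main} is the only
extension of $S$ to $\HH\times\PP\times UC(\RR^d)$ for which the following hold at every
$(H,W,u_0)$.
\begin{enumerate}[(a)]
\item If $p<\oo$, and $(W_j)$ is bounded in $\PP$ and converges uniformly to $W$, then
$S(H,W_j,u_0)\to S(H,W,u_0)$ uniformly on $Q_T$.
\item If $p'<\oo$, and $(H_j)$ is bounded in $\HH$ and converges locally uniformly to
$H$, then $S(H_j,W,u_0)\to S(H,W,u_0)$ uniformly on $Q_T$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 3.1 and 3.2 of \cite{LSS}, and hence also Theorems 1.5
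and 1.6 there. The continuity of $S$ is asserted in \cite{LSS} for $1<p<\oo$, and
\eqref{Lipschitz} is not stated.

\subsection{The method and earlier work}

The only other proof that we know of is the original one. It approximates the
Hamiltonians along dyadic scales, solves \eqref{E:main} at every scale, and sums the
distances between consecutive solutions. A separate estimate then compares two of these
families at a fixed scale. This scheme is repeated for the paths, and once more for the
second theorem. Its starting point is a stability estimate for $\dc$ Hamiltonians
\cite[Proposition A.1]{LSS}, which in turn relies on cancellations between iterated
Hopf-Lax operators \cite[Theorem 7.2]{Snotes}.

We never solve an equation at an intermediate scale. Lemma \ref{L:comparison} bounds the
difference of the solutions of $u_t=F(Du,t)$ and $\tilde u_t=\tilde F(D\tilde u,t)$ in
terms of a quantity $N_L(F-\tilde F)$. Since $N_L$ is subadditive, the dyadic
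decomposition can be made inside $N_L$, where it is a linear computation (Lemma
\ref{L:bilinear}). This yields one inequality, \eqref{stability}, from which both
theorems follow for all $p$. No estimate from \cite{LSS} or from the pathwise theory is
assumed. The descriptions of $W^{1,1}$ and pathwise solutions as limits serve only to
check that our operator agrees with them.

Several ingredients are borrowed. Comparing $u(x,t)-\tilde u(y,t)$ with a function of
$(x-y,t)$ is a basic device of Lions and Souganidis. So is the use of the Hopf formula to
build test functions that stay smooth because of a convexity property of the Hamiltonian;
see \cite{LS2,Snotes} and Seeger \cite{Se}. The series \eqref{pairing}, and its estimate
by H\"older's inequality, already appear in the proofs of \cite{LSS}. The telescoping in
Lemma \ref{L:bilinear} is the usual argument for duality in the real method of Lions and
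Peetre \cite{LPeetre}; see \cite[Chapter 3]{BL}. What we add is the functional $N_L$,
which allows a single test function to handle all scales at once.

\subsection{Organization of the paper}

Section \ref{S:spaces} recalls the spaces and records a few immediate consequences of
their definitions. The proofs are in Section \ref{S:proofs}.

\subsection{Notation}

The open ball of radius $R$ about $0$ in $\RR^d$ is $B_R$, and $C_b(B_R)$ is the space of
bounded continuous functions on it, with norm $\nor{\cdot}{\oo,B_R}$. The norm of an
$\RR^m$-valued Hamiltonian is the sum of the norms of its components.

The spaces $C_0$, $C^1_0$, and $W^{1,1}_0$ consist of the paths $[0,T]\to\RR^m$ of the
indicated regularity that vanish at $t=0$. The first is normed by $\|W\|_\oo$ and the last
by $\|\dot W\|_1:=\int_0^T|\dot W|\,dt$. We write $H\cdot\dot W$ for the function
$(\xi,t)\mapsto\sum_i H^i(\xi)\dot W^i(t)$.

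For $u_0\in UC(\RR^d)$ and $L>0$, set
\[
  \omega_L(u_0):=\sup_{x,y\in\RR^d}\big(u_0(x)-u_0(y)-L|x-y|\big)\in[0,\oo].
\]
This vanishes if $u_0$ is $L$-Lipschitz. In general, for each $\eps>0$ there is $C_\eps$
such that $|u_0(x)-u_0(y)|\le\eps+C_\eps|x-y|$, and so
\begin{equation}\label{omega}
  \lim_{L\to\oo}\omega_L(u_0)=0.
\end{equation}

\section{Function spaces}\label{S:spaces}

\subsection{The space $\dc$}

A real function $f$ on $B_R$ belongs to $\dc(B_R)$ if
\[
  \nor{f}{\dc(B_R)}:=\inf\left\{\nor{f_1}{\oo,B_R}+\nor{f_2}{\oo,B_R}:
  f=f_1-f_2,\ f_1,f_2\text{ convex}\right\}
\]
is finite, and $\dc_\loc$ consists of the functions on $\RR^d$ that lie in every
$\dc(B_R)$. Elements of $\dc(B_R)$ are continuous in $B_R$ and satisfy
$\nor{f}{\oo,B_R}\le\nor{f}{\dc(B_R)}$. Smooth functions belong to $\dc_\loc$, since they
become convex on $B_R$ upon adding a large multiple of $|\xi|^2$.

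\subsection{Real interpolation spaces}

For compatible normed spaces $X_0$ and $X_1$, and for $\lambda>0$, let
\[
  K(\lambda,x;X_0,X_1):=\inf\left\{\nor{x_0}{X_0}+\lambda\nor{x_1}{X_1}:x=x_0+x_1\right\}.
\]
The norm of $x$ in $(X_0,X_1)_{\alpha,q}$ is the norm of $\lambda^{-\alpha}K(\lambda,x)$ in
$L^q((0,\oo),d\lambda/\lambda)$. As $K$ is nondecreasing in $\lambda$, and each interval
$[2^j,2^{j+1}]$ has measure $\log 2>2/3$,
\begin{equation}\label{discrete}
  \nor{\big(2^{-j\alpha}K(2^j,x)\big)_{j\in\ZZ}}{\ell^q}\le 3\nor{x}{(X_0,X_1)_{\alpha,q}}.
\end{equation}

Given $R>0$, $H\in C(\RR^d,\RR^m)$, $W\in C_0$, and $n=0,1,2,\ldots$, put
\[
  a_n(H):=K(2^n,H;\dc(B_R),C_b(B_R))
  \quad\text{and}\quad
  b_n(W):=K(2^{-n},W;C_0,W^{1,1}_0).
\]
These are seminorms, and
\begin{equation}\label{trivial}
  \nor{H}{\oo,B_R}\le a_n(H)\le 2^n\nor{H}{\oo,B_R}
  \quad\text{and}\quad b_n(W)\le\nor{W}{\oo}.
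\end{equation}
Define
\begin{equation}\label{pairing}
  \pair{H}{W}:=\sum_{n=0}^\oo a_n(H)\,b_n(W)\in[0,\oo].
\end{equation}
Writing the $n$-th term as $2^{-n\alpha}a_n(H)\cdot2^{n\alpha}b_n(W)$, we obtain from
H\"older's inequality and \eqref{discrete} that
\begin{equation}\label{Holder}
  \pair{H}{W}\le 9\nor{H}{\HH(B_R)}\nor{W}{\PP}.
\end{equation}

Finally, extend $W\in C_0$ by zero to negative times, and let
\[
  M_kW(t):=k\int_{t-1/k}^t W(s)\,ds\qquad(k=1,2,\ldots).
\]
Then $M_kW\in C^1_0$, and $M_kW\to W$ uniformly. The convergence holds in $W^{1,1}_0$ if
$W\in W^{1,1}_0$. The linear map $M_k$ has norm at most one on both $C_0$ and $W^{1,1}_0$,
so it does not increase the $K$-functional. In particular,
\begin{equation}\label{mollify}
  b_n(M_kW)\le b_n(W)\quad\text{and}\quad\nor{M_kW}{\PP}\le\nor{W}{\PP}.
\end{equation}

\section{Proofs of the main results}\label{S:proofs}

Both theorems are consequences of the following statement, in which $\alpha$ and $p$ play
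no role. Call a pair $(H,W)\in C(\RR^d,\RR^m)\times C_0$ \emph{summable} if
$\pair{H}{W}<\oo$ for all $R>0$.

\begin{proposition}\label{P:stability}
If $(H,W)$ is summable and $u_0\in UC(\RR^d)$, then the limit
\begin{equation}\label{definition}
  S(H,W,u_0):=\lim_{k\to\oo}S(H,M_kW,u_0)
\end{equation}
exists uniformly on $Q_T$, and it defines an extension of $S$. If $(\tilde H,\tilde W)$ is
also summable and $0<L<R$, then
\begin{equation}\label{stability}
  \|S(H,W,u_0)-S(\tilde H,\tilde W,u_0)\|_\oo
  \le\omega_L(u_0)+16\,\langle H-\tilde H,W\rangle_R+16\,\langle\tilde H,W-\tilde W\rangle_R.
\end{equation}
\end{proposition}

The proof uses two lemmas. Let $L>0$, and let $F$ be continuous on
$\overline{B_L}\times[0,T]$. We say that a function $G$ on this set is \emph{admissible}
for $F$ if $G$ and $G_t$ are continuous,
\[
  G(\cdot,t)\text{ is concave for each }t,\quad\text{and}\quad G_t\ge F.
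\]
Set
\[
  N_L(F):=\inf\left\{\nor{G}{\oo}:G\text{ is admissible for }F\right\}.
\]
Adding admissible functions shows that $N_L(F_1+F_2)\le N_L(F_1)+N_L(F_2)$.

\begin{lemma}\label{L:comparison}
Let $F,\tilde F\in C(\RR^d\times[0,T])$, and let $u,\tilde u\in UC(Q_T)$ be viscosity
solutions of $u_t=F(Du,t)$ and $\tilde u_t=\tilde F(D\tilde u,t)$ in $\RR^d\times(0,T]$
with the same initial datum $u_0$. Then, for all $L>0$,
\[
  u-\tilde u\le\omega_L(u_0)+2N_L(F-\tilde F)\quad\text{on }Q_T.
\]
\end{lemma}

\begin{proof}
We may assume that $\omega_L(u_0)<\oo$. Let $G$ be admissible for $F-\tilde F$, fix
$\eps>0$, and define
\[
  \phi(z,t):=\max_{|\xi|\le L}\left\{\xi\cdot z+G(\xi,t)-\eps|\xi|^2\right\}.
\]
The expression in braces is strictly concave in $\xi$. Its maximizer $\xi(z,t)$ is
therefore unique and, by compactness, continuous in $(z,t)$. The increment of $\phi$
between two points lies between the increments of that expression with $\xi$ frozen at
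the two maximizers. Hence $\phi$ is $C^1$, with $D\phi=\xi(z,t)$ and
$\phi_t=G_t(\xi(z,t),t)$. Consequently,
\begin{equation}\label{phi}
  |D\phi|\le L\quad\text{and}\quad\phi_t\ge F(D\phi,t)-\tilde F(D\phi,t).
\end{equation}
It is also clear from the formula that
\begin{equation}\label{phibounds}
  \phi(z,t)\ge L|z|-\nor{G}{\oo}-\eps L^2\quad\text{and}\quad\phi(0,t)\le\nor{G}{\oo}.
\end{equation}

The rest is the standard doubling of variables. Let $\mu$ be a finite, nondecreasing
modulus of continuity for both $u$ and $\tilde u$, let $\chi(x):=(1+|x|^2)^{1/2}$, and, for
$\delta\in(0,1)$, consider on $\RR^{2d}\times[0,T]^2$ the function
\[
  \Psi(x,y,t,s):=u(x,t)-\tilde u(y,s)-\phi(x-y,t)-\eps t-\frac{(t-s)^2}{2\delta}
  -\delta\big(\chi(x)+\chi(y)\big).
\]
By \eqref{phibounds},
\begin{equation}\label{Psi}
  \Psi(x,y,t,s)\le\omega_L(u_0)+\nor{G}{\oo}+\eps L^2+\mu(t)+\mu(s)
  -\delta\big(\chi(x)+\chi(y)\big),
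\end{equation}
so $\Psi$ has a maximum point $(\bar x,\bar y,\bar t,\bar s)$. Comparing with the value at
$(\bar x,\bar y,\bar t,\bar t)$ gives $|\bar t-\bar s|\le r_\delta:=(2\delta\mu(T))^{1/2}$.

Suppose that $\bar t>0$ and $\bar s>0$, and write $\bar\xi:=D\phi(\bar x-\bar y,\bar t)$.
The viscosity inequalities read
\begin{align*}
  \phi_t(\bar x-\bar y,\bar t)+\eps+\frac{\bar t-\bar s}{\delta}
  &\le F\big(\bar\xi+\delta D\chi(\bar x),\bar t\big),\\
  \frac{\bar t-\bar s}{\delta}&\ge\tilde F\big(\bar\xi-\delta D\chi(\bar y),\bar s\big).
\end{align*}
Subtracting them and using \eqref{phi}, we get
\[
  \eps\le\Big[F\big(\bar\xi+\delta D\chi(\bar x),\bar t\big)-F(\bar\xi,\bar t)\Big]
  +\Big[\tilde F(\bar\xi,\bar t)-\tilde F\big(\bar\xi-\delta D\chi(\bar y),\bar s\big)\Big].
\]
This is impossible for small $\delta$, because $|\bar\xi|\le L$, $|D\chi|\le1$, and $F$ and
$\tilde F$ are uniformly continuous on $\overline{B_{L+1}}\times[0,T]$.

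Thus, for small $\delta$, one of $\bar t$ and $\bar s$ is zero, and both are at most
$r_\delta$. Then \eqref{Psi} gives, for every $(x,t)\in Q_T$,
\[
  \Psi(x,x,t,t)\le\omega_L(u_0)+\nor{G}{\oo}+\eps L^2+2\mu(r_\delta).
\]
Sending $\delta\to0$ and using \eqref{phibounds}, we find that
$u-\tilde u\le\omega_L(u_0)+2\nor{G}{\oo}+\eps(L^2+T)$. It remains to let $\eps\to0$ and to
take the infimum over $G$.
\end{proof}

\begin{lemma}\label{L:bilinear}
If $0<L<R$, $H\in C(\RR^d,\RR^m)$, and $W\in C^1_0$, then
$N_L(H\cdot\dot W)\le8\pair{H}{W}$.
\end{lemma}

\begin{proof}
All norms of Hamiltonians are taken over $B_R$. For $X\in C^1_0$, and for $h$ in
$C_b(B_R)$ and $\dc(B_R)$ respectively, we have
\begin{equation}\label{endpoints}
  N_L(h\cdot\dot X)\le\nor{h}{\oo}\|\dot X\|_1
  \quad\text{and}\quad
  N_L(h\cdot\dot X)\le2\nor{h}{\dc}\nor{X}{\oo}.
\end{equation}
For the first bound, take $G(\xi,t)=\nor{h}{\oo}\int_0^t|\dot X|$. For the second, we may
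assume by subadditivity that $m=1$. If $h=f_1-f_2$ with $f_1$ and $f_2$ convex, then
\[
  G(\xi,t)=-f_1(\xi)\big(\nor{X}{\oo}-X(t)\big)-f_2(\xi)\big(\nor{X}{\oo}+X(t)\big)
\]
is concave in $\xi$, with $G_t=h\dot X$ and
$|G|\le2(\nor{f_1}{\oo}+\nor{f_2}{\oo})\nor{X}{\oo}$.

Now write $a_n=a_n(H)$. For $n\ge0$, choose $H_n\in\dc(B_R)$ such that
\[
  \nor{H_n}{\dc}+2^n\nor{H-H_n}{\oo}\le2a_n.
\]
(If $a_n=0$, then $H=0$ on $B_R$ by \eqref{trivial}, and $H_n=0$ will do.) Set $h_0:=H_0$
and $h_n:=H_n-H_{n-1}$ for $n\ge1$. Since $(a_n)$ is nondecreasing and
$\nor{h_0}{\oo}\le\nor{h_0}{\dc}$,
\[
  \nor{h_n}{\dc}\le4a_n\quad\text{and}\quad\nor{h_n}{\oo}\le6\cdot2^{-n}a_n
  \quad\text{for all }n\ge0.
\]
For any $Y\in C^1_0$, we split $W=(W-Y)+Y$ and apply \eqref{endpoints} to obtain
\[
  N_L(h_n\cdot\dot W)\le8a_n\big(\nor{W-Y}{\oo}+2^{-n}\|\dot Y\|_1\big).
\]
As $C^1_0$ is dense in $W^{1,1}_0$, the infimum of the right-hand side over $Y$ is
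$8a_nb_n(W)$. The identity $H=h_0+\cdots+h_J+(H-H_J)$, subadditivity, and the first bound
in \eqref{endpoints} now give
\[
  N_L(H\cdot\dot W)\le8\pair{H}{W}+2^{1-J}a_J\|\dot W\|_1.
\]
The last term tends to $0$ as $J\to\oo$. Indeed,
$2^{-J}a_J\le2^{-J}\nor{g}{\dc}+\nor{H-g}{\oo}$ for every smooth $g$, and $\nor{H-g}{\oo}$
can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:stability}]
Suppose first that $W,\tilde W\in C^1_0$ and that $S$ denotes the classical solution
operator. Then \eqref{stability} follows by applying Lemmas \ref{L:comparison} and
\ref{L:bilinear} to
\[
  H\cdot\dot W-\tilde H\cdot\dot{\tilde W}
  =(H-\tilde H)\cdot\dot W+\tilde H\cdot(\dot W-\dot{\tilde W})
\]
and to its negative. No summability is needed here.

Next, let $(H,W)$ be summable. By \eqref{trivial} and \eqref{mollify},
\[
  b_n(M_kW-M_lW)\le\min\big\{2b_n(W),\nor{M_kW-M_lW}{\oo}\big\},
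\]
and so $\pair{H}{M_kW-M_lW}\to0$ as $k,l\to\oo$, by dominated convergence. The case just
treated then yields, for every $L$,
\[
  \limsup_{k,l\to\oo}\nor{S(H,M_kW,u_0)-S(H,M_lW,u_0)}{\oo}\le\omega_L(u_0).
\]
In view of \eqref{omega}, the limit \eqref{definition} exists uniformly. If
$W\in W^{1,1}_0$ or $H\in\dc_\loc$, it equals the solution recalled in the introduction,
because $M_kW\to W$ in $W^{1,1}_0$ or uniformly, respectively.

Finally, apply \eqref{stability} to $(H,M_kW)$ and $(\tilde H,M_k\tilde W)$. By
\eqref{mollify} and the linearity of $M_k$, removing $M_k$ from the right-hand side can
only increase it. Letting $k\to\oo$ gives \eqref{stability} in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{Holder}, every pair in $\HH\times\PP$ is summable, so \eqref{definition} defines
an extension. Uniform continuity and the properties \eqref{properties} are preserved by
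uniform limits. If $\nor{Du_0}{\oo}<L<R$, then $\omega_L(u_0)=0$, and \eqref{stability}
and \eqref{Holder} give \eqref{Lipschitz}.

Now let $(H_j,W_j,u_{0,j})\to(H,W,u_0)$. The contraction property, \eqref{stability} with
$R=L+1$, and \eqref{Holder} show that
\[
  \limsup_{j\to\oo}\nor{S(H_j,W_j,u_{0,j})-S(H,W,u_0)}{\oo}\le\omega_L(u_0)
\]
for every $L$. Continuity follows from \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weak}]
By \eqref{stability} and \eqref{omega}, it is enough to show, for each $R$, that
$\pair{H}{W-W_j}\to0$ in case (a) and $\pair{H-H_j}{W}\to0$ in case (b). By
\eqref{trivial}, each term of either series tends to $0$ as $j\to\oo$. By H\"older's
inequality and \eqref{discrete}, the sums over $n\ge J$ are at most, respectively,
\[
  3\nor{W-W_j}{\PP}\Big(\sum_{n\ge J}2^{-n\alpha p}a_n(H)^p\Big)^{1/p}
\]
and
\[
  3\nor{H-H_j}{\HH(B_R)}\Big(\sum_{n\ge J}2^{n\alpha p'}b_n(W)^{p'}\Big)^{1/p'}.
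\]
In each case the exponent is finite, so the bound tends to $0$ as $J\to\oo$, uniformly in
$j$. This proves (a) and (b).

We turn to uniqueness. If $p<\oo$, then \eqref{mollify} and (a), with $W_j=M_jW$, force
any extension to be given by \eqref{definition}. If $p=\oo$, let $H_j=H*\rho_j$, where
$\rho_j\ge0$ is a standard mollifier supported in $B_{1/j}$. Mollification preserves
convexity and does not increase supremum norms, so
$\nor{H_j}{\HH(B_R)}\le\nor{H}{\HH(B_{R+1})}$. Moreover, $H_j\to H$ locally uniformly. Since
$H_j\in\dc_\loc$, all extensions agree at $(H_j,W,u_0)$, and those that satisfy (b)
therefore agree at $(H,W,u_0)$.
\end{proof}

\end{document}
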